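\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\qP}{\mathbf P}
\newcommand{\qE}{\mathbf E}
\newcommand{\qQ}{\mathbf Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\dd}{\mathrm d}

\title{The speed of excited random walks with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basdevant and Singh \cite{BS} showed that a nearest-neighbour excited random walk on $\bZ$ has positive speed exactly when the mean drift $\delta$ stored at a site exceeds $2$. Davis and Peterson \cite{DP} conjectured that the same holds for general jumps. We prove this, on $\bZ$ and on strips, when the excited jumps have a finite first moment forwards and a finite second moment backwards. A first moment alone is not enough: for every $\delta>2$ we give a walk with zero speed. For bounded jumps and $\delta>4$ we also prove a central limit theorem. The main step is a two-sided estimate on the tail of the local time. It uses no branching structure, and comes from martingales suggested by the white-noise form of the Ray--Knight theorems \cite{AHS,Wang}.
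\end{abstract}

\section{Introduction}\label{s:intro}

Let $\Gamma$ be a finite set and $\bS=\bZ\times\Gamma$, so that $\bS=\bZ$ when $\Gamma$ is a singleton. A site $u=(x,a)$ has \textbf{column} $\bar u:=x$ and \textbf{row} $a$, and we put $u+z:=(x+z,a)$. Let $p$ be an irreducible Markov kernel on $\bS$ that commutes with these translations. We assume that a $p$-step changes the column by at most $B$, and that from every site this change has mean zero and positive variance.

Fix $M\ge1$. A \textbf{cookie} is a pair $\xi=(u,j)$ with $u\in\bS$ and $1\le j\le M$, and $\cC_y$ is the set of cookies with $\bar u=y$. An environment $\omega$ assigns to each cookie a probability measure $\omega_\xi$ on $\bS$. The families $(\omega_\xi)_{\xi\in\cC_y}$, translated back to column $0$, are i.i.d. At its $j$-th visit to $u$, the \textbf{excited random walk} $X$ jumps according to $\omega_{(u,j)}$ if $j\le M$ (it \textbf{eats} the cookie), and according to $p(u,\cdot)$ if $j>M$ (a \textbf{plain} step). We write $\qP$ for its law given $\omega$ and $\bP$ for the averaged law. Unless stated otherwise, $\bar X_0=0$. Let $W_\xi$ be the change of column under $\omega_\xi$, and set
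\[
\delta:=\bE\sum_{\xi\in\cC_0}\omega_\xi[W_\xi].
\]
The nearest-neighbour walk on $\bZ$, introduced in \cite{BW,Z05}, has received the most attention; see the survey \cite{KZ13}. For elliptic cookies with nonnegative drifts it has three regimes.
\begin{enumerate}[(i)]
\item If $\delta\le1$, the walk is recurrent \cite{Z05}.
\item If $1<\delta\le2$, it is transient with zero speed \cite{BS,KZ08}.
\item If $\delta>2$, it has positive speed \cite{BS,KZ08}, and it satisfies the central limit theorem if $\delta>4$ \cite{KZ08}.
\end{enumerate}

\paragraph{Long jumps}
The recurrence threshold $\delta=1$ was extended to nearest-neighbour walks on strips by Zerner \cite{Z06}, and to general jumps on $\bZ$ by Davis and Peterson \cite{DP}. Davis and Peterson conjectured that the speed threshold $\delta=2$ extends as well. The difficulty is that the proofs of (ii) and (iii) rest on a branching process formed by the edge crossings, which is lost when the walk can jump over sites in both directions. The recent general theory of \cite{KMMP} also concerns nearest-neighbour walks.

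We know of two partial results. Collevecchio, Hamza and Nguyen \cite{CHN} gave a sufficient condition for positive speed of a one-cookie walk with long jumps. Nguyen \cite{N} proved the conjecture for bounded jumps when every step to the right has length one, in which case a multi-type branching process is available. To our knowledge the threshold was not known on strips either.

We work under the following assumptions.
\begin{enumerate}[(H1)]
\item Almost surely, $\omega_\xi[W_\xi]\ge0$ for every cookie.
\item There are deterministic sequences $t^\pm$ with $\sum_r t^+(r)<\infty$ and $\sum_r r\,t^-(r)<\infty$ such that, almost surely, $\omega_\xi(\pm W_\xi\ge r)\le t^\pm(r)$ for every cookie and every $r\ge1$.
\item With positive probability, $\omega_\xi(W_\xi\le0)>0$ for all $\xi\in\cC_0$.
\end{enumerate}
For a deterministic environment, (H2) says that $W_\xi^+$ is integrable and $W^-_\xi$ is square integrable. A condition like (H3) is needed, as the example $W_\xi\equiv2$ shows.

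\begin{theorem}\label{t:speed}
Assume (H1)--(H3) and $\delta>1$.
\begin{enumerate}[(i)]
\item Almost surely, $\bar X_n\to+\infty$ and $\bar X_n/n$ converges to a constant $V$. Moreover, $V>0$ if and only if $\delta>2$.
\item If the cookie jumps are uniformly bounded and $\delta>4$, then under $\bP$ the process $n^{-1/2}(\bar X_{\lfloor nt\rfloor}-Vnt)$, $t\ge0$, converges in law to a nondegenerate Brownian motion.
\end{enumerate}
\end{theorem}

Together with the recurrence result of \cite{DP} for $\delta\le1$, part (i) proves the conjecture under (H2), and in particular for all bounded jumps. The recurrence criterion needs only first moments. The speed criterion is false in that generality, already for the basic one-cookie model of \cite{DP}.

\begin{theorem}\label{t:heavy}
Let $\bS=\bZ$ and $M=1$, and let $p$ be the simple symmetric kernel. Suppose that every cookie jump has the law of a variable $W$ which is bounded above and has mean $\delta>2$. If there are $c>0$ and $1<\gamma<1+1/\lfloor\delta\rfloor$ such that $\bP(W\le-r)\ge cr^{-\gamma}$ for all $r\ge1$, then $X_n/n\to0$ almost surely.
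\end{theorem}

Such laws exist for every $\delta>2$. For $\delta<3$ they can have a moment of any given order below $3/2$. We do not settle the backward tails that lie between those of Theorems \ref{t:speed} and \ref{t:heavy}, nor cookies with negative drift.

\paragraph{A Ray--Knight estimate}
Let $L(z):=\#\{n\ge0:\bar X_n=z\}$. For $\xi\in\cC_0$ and integers $r,n$, define
\begin{equation}\label{e:psi}
d_\xi(r):=\omega_\xi[W_\xi\wedge r],\qquad \delta(r):=\bE\sum_{\xi\in\cC_0}d_\xi(r),\qquad \psi(n):=\exp\Big(-\sum_{r=1}^n\frac{\delta(r)}r\Big).
\end{equation}
We use the notation $d_\xi(r)$ in the other columns as well. Since $\delta(r)\uparrow\delta$, the function $\psi$ is regularly varying with index $-\delta$, and $\psi(n)\ge cn^{-\delta}$. For bounded jumps, $\psi(n)\asymp n^{-\delta}$. Theorem \ref{t:speed} rests on the following estimate.

\begin{theorem}\label{t:tail}
Assume (H1)--(H3) and $\delta>1$. There are constants $c,C>0$ such that, for all $z\ge0$ and $k\ge1$,
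\[
\bP(L(z)\ge k)\le Ck\psi(k),\qquad \bP\Big(\sum_{|y-z|<B}L(y)\ge k\Big)\ge ck\psi(k).
\]
\end{theorem}

The method comes from Wang \cite{Wang} and A\"id\'ekon, Hu and Shi \cite{AHS}. They derive Ray--Knight theorems from Tanaka's formula, by viewing the \emph{time} integrals $\cW(g)=\int g(\text{local time at }X_t,\,X_t)\,\dd\beta_t$ against the driving Brownian motion as a white noise. Consider a continuous analogue of our walk, stopped when its local time at $0$ equals $2k$, and let $2\Lambda^y$ be its local time at $y$. Their argument formally gives
\[
\Lambda^y=k+\delta y+\int_0^y\cW([0,2\Lambda^z],\dd z)
\]
for as long as all the cookies in $(0,y)$ have been eaten. Thus $2\Lambda$ is a squared Bessel process of dimension $2\delta$, which comes near zero with probability of order $k^{1-\delta}$.

With long jumps we have no Markov property in $y$. But $\cW(g)$ is still a time integral, so its stochastic exponential is a martingale in time. We use the lattice version of this martingale with $g=-1/(x-y)$, where $x$ is the first column with an uneaten cookie. It shows that each $x$ of order $k$ contributes about $\psi(x)$. Exponential martingales are classical in proofs of Ray--Knight theorems \cite{McG}, \cite[Chapter XI]{RY}, and the martingale accounting of eaten drift goes back to Zerner \cite{Z05}. The column $x$ plays the part of the extinction time of the branching process in \cite{KZ08}.

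\paragraph{Organization}
Section \ref{s:prelim} introduces the test functions and the martingales. Theorem \ref{t:tail} is proved in Section \ref{s:tail}, Theorem \ref{t:speed} in Section \ref{s:renewal}, and Theorem \ref{t:heavy} in Section \ref{s:heavy}.

\paragraph{Notation}
Assumptions (H1)--(H3) are in force in Sections \ref{s:prelim}--\ref{s:renewal}. Constants $c,C\in(0,\infty)$ depend only on the model and may change from line to line. We enlarge $t^\pm$ so that $p$ also satisfies (H2). Put $e^\pm(r):=\sum_{i>r}t^\pm(i)$, so that $\omega_\xi[(W_\xi^\pm-r)^+]\le e^\pm(r)$. Then
\[
e^+(r)\to0,\qquad \sum_r e^-(r)<\infty,\qquad r\,e^-(r)\to0 .
\]
We fix an integer $D\ge e^+(0)+e^-(0)$.

\section{Preliminaries}\label{s:prelim}

\subsection{Tanaka's formula}

Define
\[
\ell(u):=\sum_v p(u,v)\,\bar v^+-\bar u^+,\qquad \Lambda^z:=\sum_{n\ge0}\ell(X_n-z).
\]
Then $0\le\ell\le B$. The function $\ell$ vanishes when $|\bar u|\ge B$ and is positive on column $0$. Hence
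\begin{equation}\label{e:LL}
cL(z)\le\Lambda^z\le B\sum_{|y-z|<B}L(y).
\end{equation}
For an integer $k\ge1$, let $\tau:=\inf\{n:\sum_{i\le n}\ell(X_i)\ge k\}$, so that $\{\tau<\infty\}=\{\Lambda^0\ge k\}$. On this event $|\bar X_\tau|<B$. Since only boundedly many cookies lie in the support of $\ell$, we also have
\begin{equation}\label{e:clock}
k-C\le\sum_{i<\tau,\ \text{step $i$ plain}}\ell(X_i)<k .
\end{equation}

For $x\ge1$, consider the nonincreasing, $1$-Lipschitz function of the column
\[
\phi_x(u):=(x-\bar u^+)^+=x-\bar u-\bar u^-+(\bar u-x)^+ .
\]
Since $p$ is centred, we have the discrete Tanaka formula
\begin{equation}\label{e:tanaka}
(p-I)\phi_x(u)=-\ell(u)+\ell(u-x).
\end{equation}
For a cookie $\xi=(u,j)\in\cC_y$, the same expression for $\phi_x$ gives $|\omega_\xi\phi_x-\phi_x(u)|\le D$ and
\begin{align}
-e^-(y)&\le\omega_\xi\phi_x-\phi_x(u)+d_\xi(x-y)\le0 &&\text{if }0<y<x,\label{e:mid}\\
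0&\le\omega_\xi\phi_x\le e^-(y-x) &&\text{if }y\ge x,\label{e:right}\\
0&\le x-\omega_\xi\phi_x\le\textstyle\sum_{i=|y|+1}^{|y|+x}t^+(i) &&\text{if }y\le0.\label{e:left}
\end{align}

The next lemma moves the positive term of \eqref{e:tanaka} onto one prescribed site.

\begin{lemma}\label{l:corrector}
There are constants $A$ and $R\ge B$ with the following property. For every site $w$ with $\bar w\ge1$, there is a function $\chi_w:\bS\to[-A,0]$, vanishing when $|\bar u-\bar w|>R$, such that $\varphi_w:=\phi_{\bar w}+\chi_w$ satisfies
\[
(p-I)\varphi_w(u)\le-\ell(u)\qquad\text{for all }u\ne w.
\]
\end{lemma}

\begin{proof}
Let $m(u)$ be the least number of $p$-steps leading from $u$ to $w$. By irreducibility and translation invariance, there is $N\ge1$, independent of $w$, such that $m(u)\le N$ whenever $|\bar u-\bar w|<B$. Let $2\theta$ be the smallest positive value of $p$. Put $A:=B\theta^{-N}$, $R:=NB$ and $\chi_w:=-A\theta^{m}1_{\{m\le N\}}$.

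If $1\le m(u)\le N$, then $p\chi_w(u)\le-2\theta A\theta^{m(u)-1}=2\chi_w(u)$, so $(p-I)\chi_w(u)\le-B$. If $m(u)>N$, then $(p-I)\chi_w(u)\le0$ and $\ell(u-\bar w)=0$. The claim follows from \eqref{e:tanaka}.
\end{proof}

Assumption (H1) controls the excursions to the left.

\begin{lemma}\label{l:back}
For every environment satisfying (H1) and (H2), and every starting point,
\[
\qP\Big(\inf_n\bar X_n\le-K,\ \Lambda^0<k\Big)\le\frac{\bar X_0^-+k+o(K)}{K},
\]
where $o(K)$ depends only on $K$ and the model. In particular, $\inf_n\bar X_n>-\infty$ almost surely on $\{\Lambda^0<\infty\}$, and $\sup_n\bar X_n=\infty$ almost surely.
\end{lemma}

\begin{proof}
Stop the process $\bar X_n^-\wedge K$ when it reaches $K$ or at time $\tau$. Its conditional mean increment is at most $\ell(X_n)$ for a plain step. For a cookie in column $y>0$ it is at most $e^-(y)$. For a cookie in column $y\in(-K,0]$ it is at most $-d_\xi(|y|)\le e^+(|y|)$, by (H1). Each cookie is eaten at most once, so these increments add up to at most $k+C+C\sum_{r<K}e^+(r)=k+o(K)$. Optional stopping gives the inequality, and letting $K\to\infty$ gives the second claim.

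If $\sup_n\bar X_n<\infty$, then $\Lambda^z=0$ for some $z$. By the second claim, translated by $z$, the walk then stays in a finite set. This has probability zero, since $p$ is irreducible.
\end{proof}

\subsection{Exponential martingales}

Let $f:\bS\to[0,\infty)$ be bounded, and let $(\mathcal F_n)$ be the filtration of $X$. When $f(X_n)>0$, put
\[
\rho_n^f:=\frac{\qE[f(X_{n+1})\mid\mathcal F_n]}{f(X_n)},\qquad\text{and let}\qquad \cM^f_n:=\frac{f(X_n)}{f(X_0)}\prod_{i<n}\frac1{\rho^f_i}.
\]
The ratio $\rho^f$ equals $pf(u)/f(u)$ for a plain step from $u$, and $\omega_\xi f/f(u)$ for a cookie $\xi$ at $u$. We set $\cM^f$ to zero once $X$ has hit $\{f=0\}$. If $f(X_0)$ and all these ratios are positive, then $\cM^f$ is a nonnegative $\qP$-martingale with mean one.

The cookies will enter through
\[
\Sigma_x:=\sum_{0<y<x}\ \sum_{\xi\in\cC_y}\frac{d_\xi(x-y)}{x-y}.
\]
The contributions of the columns are independent, and that of column $x-r$ is bounded by $C/r$. So $\Sigma_x$ has mean $-\log\psi(x)+O(1)$ and bounded variance, and Hoeffding's lemma gives
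\begin{equation}\label{e:hoeff}
\bE\,e^{-\Sigma_x}\le C\psi(x).
\end{equation}

From now until the end of Section \ref{s:renewal} we assume $\delta>1$. Then $\psi(x)/\psi(k)$ is at most $C(k/x)^\delta$ for $x\le k$, and at most $C(k/x)^{(1+\delta)/2}$ for $x\ge k$. Hence, for each fixed $c>0$,
\begin{equation}\label{e:sum}
\sum_{x\ge1}\psi(x)e^{-ck/x}\le Ck\psi(k).
\end{equation}

\section{The tail of the local time}\label{s:tail}

For a site $w$ with $\bar w\ge1$, let $E_w$ be the event that
\begin{itemize}
\item $\tau<\infty$;
\item every cookie in the columns $1,\dots,\bar w-1$ is eaten before time $\tau$;
\item some cookie at $w$ is not eaten before time $\tau$.
\end{itemize}
The union of these events is $\{\tau<\infty\}$. On $E_w$, no plain step is made from $w$ before time $\tau$.

\subsection{Upper bound}

\begin{proposition}\label{p:upper}
For every starting point, $\bP(\Lambda^0\ge k)\le Ck\psi(k)$. The same bound holds if the cookies in the negative columns are replaced by arbitrary deterministic ones satisfying (H2).
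\end{proposition}

\begin{proof}
Fix $w$, put $x:=\bar w$ and $K:=A+1$, and take $f:=K+\varphi_w$. Then $1\le f\le x+K$. On $E_w$ we have $f(X_\tau)\ge\max(1,x-B)$, so $f(X_0)/f(X_\tau)\le C$.

We bound the product of the ratios $\rho_i^f$, $i<\tau$, on $E_w$. By Lemma \ref{l:corrector}, a plain step from $u\ne w$ has $\rho^f\le\exp(-\ell(u)/(x+K))$. By \eqref{e:clock}, the plain steps therefore contribute at most $Ce^{-ck/x}$. For a cookie $\xi\in\cC_y$ there are four cases.
\begin{enumerate}[(a)]
\item If $0<y<x-R$, put $r:=x-y$. By \eqref{e:mid} and $\chi_w\le0$,
\[
\rho^f\le1-\frac{d_\xi(r)}{K+r}\le\exp\Big(-\frac{d_\xi(r)}r+\frac C{r^2}\Big).
\]
All these cookies are eaten, so they contribute at most $Ce^{-\Sigma_x}$.
\item If $y\le0$ and $y<x-R$, then $f$ is maximal on column $y$, so $\rho^f\le1$.
\item If $|y-x|\le R$, then $\rho^f\le K+R+D$. There are boundedly many such cookies.
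\item If $y>x+R$, then $\rho^f\le1+e^-(y-x)$ by \eqref{e:right}. The product of these bounds over all such cookies is at most $C$.
\end{enumerate}
Thus $\cM^f_\tau\ge ce^{ck/x}e^{\Sigma_x}$ on $E_w$. Since $\qE[\cM^f_\tau;\tau<\infty]\le1$, we get
\[
\qP(E_w)\le Ce^{-ck/x}e^{-\Sigma_x}.
\]
Average over $\omega$ using \eqref{e:hoeff}, and sum over $w$ using \eqref{e:sum}. The negative columns entered only through (H2).
\end{proof}

\subsection{Lower bound}

We now use $\cM^{\phi_x}$ as a change of measure. A second martingale will show that, under the new measure, the walk eats all the cookies up to a bounded distance from column $x$.

\begin{proposition}\label{p:lower}
If $\bar X_0\le0$, then $\bP(\Lambda^0\ge k)\ge ck\psi(k)$.
\end{proposition}

\begin{proof}
We may assume that $k$ is large. Fix an integer $x\in[k,2k]$ and put $f:=\phi_x$.

\medskip\noindent\emph{Step 1: the change of measure.}
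Let $G_x$ be the set of environments for which $\Sigma_x\le-\log\psi(x)+C_1$ and $\omega_\xi(W_\xi\le0)\ge\eta$ for every cookie in the columns $x-2D,\dots,x-1$. By (H3) and Chebyshev's inequality, we can fix $\eta\in(0,1/2)$, $C_1$ and $c_1>0$ so that $\bP(G_x)\ge c_1$ for all large $x$.

Let $\omega\in G_x$. Every cookie to the left of column $x$ has $\rho^f\ge\eta$. Indeed, this follows from the monotonicity of $\phi_x$ in the last $2D$ columns, and from $\rho^f\ge1-D/f\ge1/2$ in the others. With \eqref{e:mid}, we obtain
\begin{equation}\label{e:rholow}
\rho^f\ge\exp\Big(-\frac{d_\xi(x-y)}{x-y}-e^-(y)-\frac C{(x-y)^2}\Big)\qquad\text{for }\xi\in\cC_y,\ 0<y<x .
\end{equation}
The upper bounds in \eqref{e:left} sum over $y\le0$ to at most $xe^+(0)$. A plain step from $u$ has $\rho^f\ge1-\ell(u)/(x-B)$ by \eqref{e:tanaka}, and $\sum_{i<\tau}\ell(X_i)<k\le x$. Therefore:
\begin{equation}\label{e:bounded}
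\parbox{0.8\textwidth}{the product of $\rho^f$ over any set of plain steps before $\tau$, and over any set of cookies in the columns $y\le0$, is at least $c$.}
\end{equation}

Let $\qQ$ be the law with density $\cM_n^f$ with respect to $\qP$ on $\mathcal F_n$. Under $\qQ$ the walk stays to the left of column $x$. The bounds above show that $\cM^f_n\le C(x)$ for $n\le\tau$. Hence, by Lemma \ref{l:back},
\[
\qQ(\tau>n)\le C(x)\,\qP\Big(\max_{i\le n}\bar X_i<x\Big)\longrightarrow0 .
\]

Fix an integer $s_0\ge2(R+B+A+1)$, to be chosen later. Let $F_x$ be the event that $\tau<\infty$, that $\max_{n\le\tau}\bar X_n<x$, and that all cookies in the columns $1,\dots,x-s_0$ are eaten before $\tau$. We have $f(X_0)=x\ge f(X_\tau)$. So \eqref{e:rholow} and \eqref{e:bounded} give $1/\cM^f_\tau\ge c(s_0)e^{-\Sigma_x}$ on $F_x$. Consequently, for $\omega\in G_x$,
\begin{equation}\label{e:PQ}
\qP(F_x)\ge c(s_0)\,\psi(x)\,\qQ(F_x),\qquad \qQ(F_x^c)\le\sum_{1\le\bar w\le x-s_0}\qQ(E_w).
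\end{equation}

\medskip\noindent\emph{Step 2: a bound on $\qQ(E_w)$.}
In this step the constants do not depend on $s_0$. Let $\omega\in G_x$. Fix $w$ with $x':=\bar w\ge1$ and $s:=x-x'\ge s_0$, and put
\[
g:=\kappa f+\varphi_w,\qquad \kappa:=\frac{2(A+1)}s\le1 .
\]
On the columns within distance $R$ of $x'$ we have $f\ge s/2$, hence $g\ge1$. So $g$ is nonnegative and has the same zeros as $f$. Moreover,
\[
g\le g_0:=\kappa x+x'\le Cx',\qquad g(X_\tau)\ge\max(1,g_0-2B-A).
\]
It follows that, on $E_w\cap\{\cM^f_\tau>0\}$,
\begin{equation}\label{e:ratio}
\cM^f_\tau\le C\,\cM^g_\tau\prod_{i<\tau}\frac{\rho^g_i}{\rho^f_i}.
\end{equation}

Consider first a plain step from $u\ne w$. If $\bar u>x-B$, then $g=\kappa f$ at $u$ and at all its $p$-neighbours, so $\rho^g=\rho^f$. If $\bar u\le x-B$, then $\rho^g\le\exp(-\ell(u)/g_0)$ by \eqref{e:tanaka} and Lemma \ref{l:corrector}. By \eqref{e:clock} and \eqref{e:bounded}, the plain steps contribute at most $Ce^{-ck/x'}$ to the product in \eqref{e:ratio}. For a cookie $\xi=(u,j)\in\cC_y$ there are again four cases.
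\begin{enumerate}[(a)]
\item If $0<y<x'-R$, put $r:=x'-y$. Then $g(u)=(1+\kappa)r+2(A+1)$. By \eqref{e:mid} and the monotonicity of $d_\xi$, we have $\omega_\xi g\le g(u)-(1+\kappa)d_\xi(r)$. Together with \eqref{e:rholow}, this gives
\[
\frac{\rho^g}{\rho^f}\le\exp\Big(-\frac{d_\xi(r)}r+\frac{d_\xi(r+s)}{r+s}+e^-(y)+\frac C{r^2}\Big).
\]
All these cookies are eaten on $E_w$.
\item If $y\le0$ and $y<x'-R$, then $g(u)=g_0$, so $\rho^g\le1$. By \eqref{e:bounded}, these cookies contribute at most $C$.
\item If $|y-x'|\le R$, then $g(u)\ge1$, $\omega_\xi g\le C$ and $\rho^f\ge\eta$. These cookies contribute at most $C$.
\item If $x'+R<y<x$, then $g(u)=\kappa f(u)$ and $\omega_\xi f\ge\eta(x-y)$. By \eqref{e:right},
\[
\frac{\rho^g}{\rho^f}\le1+\frac{e^-(y-x')}{\kappa\,\omega_\xi f}\le1+\frac{Cs\,e^-(y-x')}{x-y}.
\]
The columns with $y-x'\le s/2$ contribute at most $C$. The others contribute at most $\exp\big(Cs\,e^-(\lfloor s/2\rfloor)\log s\big)$. This is at most $Cs^{(\delta-1)/2}$, because $r\,e^-(r)\to0$.
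\end{enumerate}
Now $\qQ(E_w)=\qE[\cM^f_\tau;E_w]$ and $\qE[\cM^g_\tau;\tau<\infty]\le1$. Hence \eqref{e:ratio} yields
\[
\qQ(E_w)\le Cs^{(\delta-1)/2}e^{-ck/x'}\exp\Bigg(\sum_{r=1}^{x'-1}\ \sum_{\xi\in\cC_{x'-r}}\Big[\frac{d_\xi(r+s)}{r+s}-\frac{d_\xi(r)}r\Big]\Bigg).
\]
As in \eqref{e:hoeff}, the last exponential has mean at most $C\psi(x')\psi(s)/\psi(x)$. One of $x'$ and $s$ lies in $[x/2,x]$, so this is at most $C\psi(x'\wedge s)$.

\medskip\noindent\emph{Step 3: summation.}
Separate the terms with $s\le x'$ from those with $s>x'$, and apply \eqref{e:sum} to the latter. We obtain
\[
\bE[\qQ(F_x^c);G_x]\le C\sum_{s\ge s_0}s^{(\delta-1)/2}\psi(s)+Ck^{(\delta+1)/2}\psi(k).
\]
Since $\psi(n)=n^{-\delta+o(1)}$ and $\delta>1$, we can fix $s_0$ so that the right-hand side is at most $c_1/2$ for all large $k$. Then \eqref{e:PQ} gives $\bP(F_x)\ge c\psi(x)$.

On $F_x$ we have $\max_{n\le\tau}\bar X_n\in[x-s_0,x)$, so a path belongs to at most $s_0$ of these events. Therefore
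\[
\bP(\tau<\infty)\ge\frac1{s_0}\sum_{x=k}^{2k}\bP(F_x)\ge ck\psi(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
Translate by $z$ in Propositions \ref{p:upper} and \ref{p:lower}, and use \eqref{e:LL} and the regular variation of $\psi$.
\end{proof}

\section{Renewal structure and the speed}\label{s:renewal}

By Proposition \ref{p:upper}, every $\Lambda^z$ is almost surely finite. So every column is visited finitely often, and Lemma \ref{l:back} shows that $\bar X_n\to+\infty$.

Call $n$ a \textbf{record time} if $\bar X_n>\bar X_i$ for all $i<n$. At such a time, the cookies in the columns $y\ge\bar X_n$ are uneaten and, under $\bP$, independent of the past. Let $\mathsf D:=\{\bar X_n\ge0\text{ for all }n\}$.

\subsection{Renewal times}

\begin{lemma}\label{l:D}
For every starting point in column $0$, we have $\bP(\mathsf D)>0$.
\end{lemma}

\begin{proof}
Condition on the past at a record time, in column $z$ say, and on the environment to the left of $z$. Regard the eaten cookies as replaced by copies of $p$ at the bottom of their stacks. By Proposition \ref{p:upper} and Lemma \ref{l:back}, the conditional probability of ever visiting a column $y\le z-K$ is at most
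\[
Ck\psi(k)+\frac{k+o(K)}K .
\]
Choose $k$ and then $K$ so that this is at most $1/2$.

By (H1), every cookie can make a step with $W_\xi\ge0$, and every plain step can increase the column. So with positive probability the walk reaches the columns $y\ge K$ without any step to the left. It does so at a record time, and the first part of the proof applies.
\end{proof}

\begin{lemma}\label{l:steer}
There is a site $v$ with $\bar v>0$ such that, from every starting point in column $0$, the walk has positive probability of leaving the columns $[0,\bar v)$ through $v$. Moreover, this exit can take place at two different times, each with positive probability.
\end{lemma}

\begin{proof}
By (H1) and (H3), there is $K_0\ge1$ with the following two properties. With positive probability all cookies of a given column charge $\{0\le W_\xi\le K_0\}$. With positive probability they all charge $\{-K_0\le W_\xi\le0\}$.

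By irreducibility and translation invariance, there is $R_0$ such that any two sites are joined by a $p$-path staying within distance $R_0$ of the columns between them. Take a site $v_1$ in a column $n>\max(R_0+B,2K_0)$. Let $v$ be a site reached from $v_1$ by $R_0+1$ steps to the right.

From any site in the columns $[0,\bar v)$, we define a $p$-path to $v$ as follows. Step right or left until the column lies in $[R_0,n]$, go to $v_1$, make a closed loop at $v_1$, and continue to $v$. This path can be chosen inside the columns $[0,\bar v)$, apart from its endpoint.

Let the cookies in the columns $[0,K_0)$ make steps in $[0,K_0]$, and let those in $[K_0,\bar v)$ make steps in $[-K_0,0]$. No such step leaves $[0,\bar v)$. Let the plain steps follow the path above, chosen afresh after each cookie step. There are finitely many cookies in these columns, so one of the paths is completed without interruption. This scenario has positive probability. The loop in the completed path consists of plain steps, so it can be run twice, which gives a second exit time.
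\end{proof}

Let $a_0$ be the row of $v$. A \textbf{renewal time} is a record time in row $a_0$ after which the walk never goes to the left of its current column.

We look for renewal times by \textbf{trials}. A trial starts at a record time, in column $z$ say, and waits until the walk first reaches the columns $y\ge z+\bar v$. If the row is then not $a_0$, the trial fails and the next one starts at once. If the row is $a_0$, the trial succeeds when this time is a renewal time. Otherwise the walk later goes to the left of that column, and the next trial starts at the following record time. By Lemmas \ref{l:D} and \ref{l:steer}, each trial succeeds with conditional probability at least $c$. So there are almost surely infinitely many renewal times $\theta_1<\theta_2<\cdots$.

The event $\{\theta_i=n\}$ is the intersection of an event of the past, on which $n$ is a record time in row $a_0$, with the shift of $\mathsf D$. As in \cite{SZ,KZ08}, it follows that the \textbf{blocks} of the path between $\theta_i$ and $\theta_{i+1}$, $i\ge1$, are i.i.d.\ up to translation. Their law is that of the first block of the walk started at $(0,a_0)$ and conditioned on $\mathsf D$. Put
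\[
\sR:=\bar X_{\theta_2}-\bar X_{\theta_1},\qquad \sT:=\theta_2-\theta_1,\qquad \mathsf I:=[\bar X_{\theta_1},\bar X_{\theta_2})\cap\bZ .
\]
All visits to the columns in $\mathsf I$ take place during this block, so $\sT=\sum_{z\in\mathsf I}L(z)$.

For $K\ge B$, the probability that the walk jumps from the left of column $z$ to the right of column $z+K$ is at most $Ce^+(K)$. Hence, for large $K$, a renewal occurs in the columns $[z,z+K+\bar v]$ with probability at least $c$, uniformly in $z\ge0$. The elementary renewal theorem gives $\bE\sR<\infty$.

\subsection{Limit theorems}

\begin{proof}[Proof of Theorem \ref{t:speed} (i)]
For $\theta_i\le n<\theta_{i+1}$ we have $\bar X_{\theta_i}\le\bar X_n<\bar X_{\theta_{i+1}}$. The strong law of large numbers then gives $\bar X_n/n\to V:=\bE\sR/\bE\sT$, with $V=0$ if $\bE\sT=\infty$. Together with bounded convergence, it also gives, for every bounded function $h$,
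\begin{equation}\label{e:reward}
\lim_{n\to\infty}\frac1n\sum_{z=1}^n\bE\,h(L(z))=\frac1{\bE\sR}\,\bE\sum_{z\in\mathsf I}h(L(z)).
\end{equation}
Take $h(l)=l\wedge k$. By Theorem \ref{t:tail}, the left-hand side lies between two constant multiples of $\sum_{j\le k}j\psi(j)$. As $k\to\infty$, the right-hand side increases to $1/V$. Thus $V>0$ if and only if $\sum_jj\psi(j)<\infty$.

This series converges for $\delta>2$, because $\psi(j)=j^{-\delta+o(1)}$. It diverges for $\delta\le2$, because $\psi(j)\ge cj^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:speed} (ii)]
Enlarge $B$ so that it bounds all the jumps. Fix $s\in(3,\delta-1)$. By Theorem \ref{t:tail}, we have $\sup_{z\ge0}\bE[L(z)^s]<\infty$. By \eqref{e:reward} and monotone convergence, $\mathsf Y:=\sum_{z\in\mathsf I}L(z)^3$ is integrable.

We next show that $\bE\sR^4<\infty$. On $\mathsf D^c$, let $H$ be the largest column visited before the first visit to a negative column. On $\mathsf D$, put $H:=0$. Let $U:=\sum_{0\le z<n}L(z)$. Consider the steps made from the columns $[0,n)$, each centred by its conditional mean. Their partial sums form a martingale with bounded increments.

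If $H\ge n$, the walk crosses $[0,n)$ from right to left. By (H1), this martingale must then drop by at least $n-B$ within its first $U$ steps. The maximal Azuma inequality and Markov's inequality give
\[
\bP(H\ge n)\le Ce^{-cn^{\varepsilon}}+\bP(U>n^{2-\varepsilon})\le Ce^{-cn^\varepsilon}+Cn^{-s(1-\varepsilon)} .
\]
Taking $\varepsilon$ small, we get $\bE H^3<\infty$.

A trial advances the maximal column by at most $\bar v+2B$ plus a copy of $H$, and the number of trials needed has a geometric tail. Let $O_z$ be the distance from column $z$ to the first renewal column $y\ge z$. By Minkowski's inequality, $\sup_{z\ge0}\bE O_z^3<\infty$. The average $n^{-1}\sum_{z=1}^nO_z^3$ converges almost surely to $\bE[\sum_{j<\sR}j^3]/\bE\sR$. So Fatou's lemma gives $\bE\sR^4<\infty$.

By H\"older's inequality, $\sT\le\sR^{2/3}\mathsf Y^{1/3}$, and hence
\[
\bE\sT^2\le(\bE\sR^4)^{1/3}(\bE\mathsf Y)^{2/3}<\infty .
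\]
The functional central limit theorem follows from Donsker's theorem for the blocks, as in \cite[Theorem 4.1]{Szn}. The limiting variance is $\bE[(\sR-V\sT)^2]/\bE\sT$.

If this variance were zero, then for the walk started at $(0,a_0)$ and conditioned on $\mathsf D$, the column of a renewal would determine its time. But by Lemmas \ref{l:D} and \ref{l:steer}, a renewal at $v$ can occur at two different times.
\end{proof}

\section{Heavy backward tails}\label{s:heavy}

An interval of length $r$ stores a drift of at most $\delta r$. If backward jumps force the walk to cross it more than $\delta$ times, then one of the crossings has to be diffusive.

\begin{proof}[Proof of Theorem \ref{t:heavy}]
Since $\delta>1$ and $\bP(W<0)>0$, we have $X_n\to+\infty$ almost surely by \cite{DP}. Let $T_z$ be the hitting time of $[z,\infty)$, and let $B\ge1$ be an integer with $W\le B$. Put $J:=\lfloor\delta\rfloor$, and fix $\varepsilon>0$ with $(J+1)(1-\varepsilon)>\delta$.

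Fix $z\ge0$ and a large integer $r$, and let $I:=(z,z+r)$. A \textbf{passage} starts at a stopping time at which $X\le z+B$, and ends at the next visit to $[z+r,\infty)$. Let $N$ be the number of cookies eaten in $I$ during the passage. Let $S_n$ be the sum of those of its first $n$ steps that are made from $I$, with $\delta$ subtracted from each cookie step. Looking at the part of the passage after its last visit to $(-\infty,z]$, if any, we see that
\[
r-B\le\delta N+2\max_n|S_n| .
\]
The cookie steps contribute to $S_n$ partial sums of at most $r$ i.i.d.\ centred variables, and the maximum of these is $o(r)$ in probability. During the first $\theta r^2$ steps, the plain steps contribute a martingale with variance at most $\theta r^2$.

Call a passage \textbf{costly} if it lasts at least $\theta r^2$ steps or if $\delta N\ge(1-\varepsilon)r$. By Doob's inequality, we can fix $\theta>0$ such that, for all large $r$, a passage is costly with conditional probability at least $1/2$, whatever the past.

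Start a first passage at time $T_z$. After the $i$-th passage, $1\le i\le J$, consider the first $\lfloor r/B\rfloor$ record times spent in $[z+ir,\infty)$. The corresponding sites lie in $[z+ir,z+(i+1)r)$, and the step from each of them is a fresh copy of $W$. With conditional probability at least $cr^{1-\gamma}$, one of these steps is at most $-(J+1)r$. The first such step lands to the left of $z$, and we start the next passage there.

Thus, with conditional probability at least $cr^{-J(\gamma-1)}$, the walk makes $J+1$ costly passages between $T_z$ and $T_{z+(J+2)r}$. There are fewer than $r$ cookies in $I$. By the choice of $\varepsilon$, these passages cannot all satisfy $\delta N\ge(1-\varepsilon)r$. Therefore
\[
\bP\big(T_{z+(J+2)r}-T_z\ge\theta r^2\,\big|\,\mathcal F_{T_z}\big)\ge cr^{-J(\gamma-1)} .
\]
Apply this along the multiples of $(J+2)r$, and use the strong law for bounded martingale differences. Almost surely,
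\[
\liminf_{n\to\infty}\frac{T_n}n\ge cr^{1-J(\gamma-1)} .
\]
The exponent is positive and $r$ is arbitrary, so $T_n/n\to\infty$. Hence $X_n/n\to0$.
\end{proof}

\end{document}
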